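\documentclass[fleqn]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,url}

\title{Optimal bounds for uniform Lyndon interpolants in ${\bf GL}$ and ${\bf Grz}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{{\bf K}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\Grz}{{\bf Grz}}
\newcommand{\Go}{{\bf Go}}
\newcommand{\Int}{{\bf Int}}
\newcommand{\Sub}{{\sf Sub}}
\newcommand{\tp}{{\rm tp}}

\begin{document}
\maketitle

\begin{abstract}
We prove that in $\GL$ and $\Grz$, a formula with $n$ boxed subformulas has uniform Lyndon interpolants of modal depth at most $n$, and that this is optimal for every $n$. The previous bound was $3n+3$.
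Our interpolants are explicit and have single exponential size, which is also optimal; the previously known size bounds were non-elementary.
We deduce the optimal depth bound and a single exponential size bound for uniform interpolants in intuitionistic logic.
We also show that a normal modal logic has uniform Lyndon interpolation exactly when it has both uniform and Lyndon interpolation, and that the logic $\Go$ lacks uniform interpolation.
This settles three problems of Kurahashi.
\end{abstract}

\section{Introduction}

Craig's interpolation property has two well-known strengthenings.
The Lyndon interpolation property (LIP) asks that the interpolant respect the polarities of variables.
The uniform interpolation property (UIP) asks that it depend only on the antecedent and on the variables to be removed.
Pitts \cite{Pit92} discovered UIP for intuitionistic propositional logic $\Int$.
For the provability logic $\GL$, UIP is due to Shavrukov \cite{Shav93} and LIP to Shamkanov \cite{Sham11}.
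For Grzegorczyk's logic $\Grz$, they are due to Visser \cite{Vis96} and Maksimova \cite{Mak14}, respectively.

Kurahashi \cite{Kur20} combined the two notions into the uniform Lyndon interpolation property (ULIP), and established it for $\GL$, $\Grz$ and several other logics.
Later work covers extensions of ${\bf S4}$ and intermediate logics \cite{Kur24} and, by non-wellfounded proofs, Solovay's logic ${\bf GLS}$ \cite{SS26}.

Less is known about how complicated the interpolants have to be.
Let $n(\varphi)$ be the number of boxed subformulas of $\varphi$, and let the size $s(\varphi)$ be the number of all its subformulas.
For $\GL$ and $\Grz$, Visser \cite{Vis96} bounded the modal depth of uniform interpolants by $4n(\varphi)+1$.
Kurahashi \cite{Kur20} lowered this to $3n(\varphi)+3$, also for uniform Lyndon interpolants, and we know of no later improvement.
Both proofs use layered bisimulations and take as the interpolant the conjunction of all suitable consequences of $\varphi$ of bounded depth.
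Proof-theoretic constructions are given in \cite{Bil07,FGGS24}.
Ten Cate, Kuijer and Wolter \cite{CKW26} recently proved an exponential lower bound on the size of uniform interpolants in these two logics, and pointed out that only non-elementary constructions are known.

In this paper we determine both quantities.
We construct uniform Lyndon interpolants $\theta$ in $\GL$ and $\Grz$ with
\[
	d(\theta) \leq n(\varphi) \quad \text{and} \quad s(\theta) \leq 2^{O(s(\varphi))},
\]
where $d(\theta)$ is the modal depth.
The first bound is attained for every value of $n(\varphi)$, and the second is optimal up to the constant in the exponent.
The paper \cite{Kur20} ends by asking whether $3n(\varphi)+3$ is optimal, whether the weak Grzegorczyk logic $\Go$ has ULIP, and whether some logic has UIP and LIP without ULIP.
We answer all three questions negatively, the last one for normal modal logics, which are the subject of \cite{Kur20}.

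Section \ref{Sec:IP} fixes the terminology and answers the second and third questions.
Section \ref{Sec:Cov} prepares types and covers, which take the place of layered bisimulations.
The interpolants are constructed in Section \ref{Sec:Up}, and the matching lower bounds are proved in Section \ref{Sec:Low}.
Finally, in Section \ref{Sec:Int} we apply the construction to $\Int$, where it halves Visser's depth bound and again gives the optimal value.

\section{Interpolation properties in modal logics}\label{Sec:IP}

Modal formulas are built from variables and $\bot$ by $\to$ and $\Box$, and the other connectives are abbreviations.
The empty conjunction is $\top$ and the empty disjunction is $\bot$.
The modal depth $d(\varphi)$ is the maximal nesting of $\Box$ in $\varphi$.
With $\Sub(\varphi)$ the set of subformulas, we put $s(\varphi) = |\Sub(\varphi)|$ and $n(\varphi) = |\{\psi : \Box\psi \in \Sub(\varphi)\}|$.
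An occurrence is positive if it lies in the antecedents of an even number of implications, and negative otherwise.
The sets of variables with positive and with negative occurrences in $\varphi$ are $v^+(\varphi)$ and $v^-(\varphi)$, and $v(\varphi)$ is their union.
In this section, a logic is a normal modal logic.

\begin{defn}
Let $L$ be a logic and let $P, Q$ be finite sets of variables.
\begin{enumerate}
	\item A {\it Lyndon interpolant} of $\varphi \to \psi$ is a formula $\theta$ with $L \vdash \varphi \to \theta$, $L \vdash \theta \to \psi$ and $v^\circ(\theta) \subseteq v^\circ(\varphi) \cap v^\circ(\psi)$ for $\circ \in \{+,-\}$.
	\item A {\it uniform Lyndon interpolant} of $(\varphi, P, Q)$ is a formula $\theta$ such that
	\begin{itemize}
		\item $v^+(\theta) \subseteq v^+(\varphi) \setminus P$ and $v^-(\theta) \subseteq v^-(\varphi) \setminus Q$;
		\item $L \vdash \varphi \to \theta$;
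		\item $L \vdash \theta \to \xi$ whenever $L \vdash \varphi \to \xi$ and $v^+(\xi) \cap P = v^-(\xi) \cap Q = \emptyset$.
	\end{itemize}
	\item A {\it uniform interpolant} of $(\varphi, P)$ is defined as in 2 with $Q = P$, the first condition being weakened to $v(\theta) \subseteq v(\varphi) \setminus P$.
\end{enumerate}
$L$ has {\it LIP} if every provable implication has a Lyndon interpolant.
It has {\it ULIP} (resp.\ {\it UIP}) if the interpolants in 2 (resp.\ 3) always exist.
\end{defn}

We use two standard forms of monotonicity, both proved by induction on formulas.

\begin{fact}\label{Mon}\leavevmode
\begin{enumerate}
	\item Let $\psi'$ result from $\psi$ by replacing a positive occurrence of $\alpha$ by $\beta$, or a negative occurrence of $\beta$ by $\alpha$. If $\K \vdash \alpha \to \beta$, then $\K \vdash \psi \to \psi'$.
	\item Let $\Vdash$ and $\Vdash'$ be satisfaction relations on one frame. Suppose that at every point $u$, $u \Vdash p$ implies $u \Vdash' p$ for $p \in v^+(\psi)$, and $u \Vdash' p$ implies $u \Vdash p$ for $p \in v^-(\psi)$. Then $u \Vdash \psi$ implies $u \Vdash' \psi$.
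\end{enumerate}
\end{fact}

Kurahashi \cite{Kur20} showed that ULIP implies UIP and LIP, and proved the converse for locally tabular logics.
No such hypothesis is needed.

\begin{thm}\label{Equiv}
A logic has ULIP if and only if it has both UIP and LIP.
\end{thm}
\begin{proof}
Suppose that $L$ has UIP and LIP, and let $\varphi, P, Q$ be given.
Choose a fresh variable $p'$ for each $p \in P \cup Q$, and let $X$ be the set of these variables.
Let $\sigma$ be the substitution which fixes the variables outside $P \cup Q$ and satisfies
\[
	\sigma(p) \equiv \begin{cases} p \lor p' & \text{if } p \in P \setminus Q, \\ p \land p' & \text{if } p \in Q \setminus P, \\ p' & \text{if } p \in P \cap Q. \end{cases}
\]
Obtain $\chi$ from $\varphi$ by replacing the positive occurrences of each $p \in P$ and the negative occurrences of each $p \in Q$ by $p'$, and every other occurrence of a variable $p$ by $\sigma(p)$.
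We have $\K \vdash p' \to \sigma(p)$ for $p \in P$ and $\K \vdash \sigma(p) \to p'$ for $p \in Q$.
Hence $\K \vdash \chi \to \sigma(\varphi)$ by Fact \ref{Mon}.1.

Let $\theta_0$ be a uniform interpolant of $(\chi, X)$, and let $\theta$ be a Lyndon interpolant of $\chi \to \theta_0$.
Then
\[
	v^+(\theta) \subseteq v^+(\chi) \setminus X \subseteq v^+(\varphi) \setminus P, \qquad v^-(\theta) \subseteq v^-(\chi) \setminus X \subseteq v^-(\varphi) \setminus Q.
\]
Substituting $p$ for each $p'$ leaves $\theta$ unchanged and turns $\chi$ into a formula equivalent to $\varphi$.
Thus $L \vdash \varphi \to \theta$.

Suppose $L \vdash \varphi \to \xi$ and $v^+(\xi) \cap P = v^-(\xi) \cap Q = \emptyset$.
The variables in $X$ occur in neither $\varphi$ nor $\theta$, so after renaming we may assume that they do not occur in $\xi$.
If $p \in v^+(\xi)$, then $p \notin P$ and so $\K \vdash \sigma(p) \to p$.
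If $p \in v^-(\xi)$, then $p \notin Q$ and so $\K \vdash p \to \sigma(p)$.
Hence $\K \vdash \sigma(\xi) \to \xi$.
Since $L \vdash \sigma(\varphi) \to \sigma(\xi)$, we get $L \vdash \chi \to \xi$.
Therefore $L \vdash \theta_0 \to \xi$, and so $L \vdash \theta \to \xi$.
\end{proof}

Next we consider
\[
	\Go = \K + \{\Box(\Box(p \to \Box p) \to p) \land (\Box(p \to \Box p) \to p) \to p\}.
\]
Let $\mathcal{F}_k$ be the frame on $\{0, \ldots, k\}$ in which $i$ sees $j$ if and only if $i > j$ or $i = j = k$.

\begin{lem}\label{Chain}
Let all variables be false everywhere in $\mathcal{F}_k$.
Then any two points $i, j \geq e$ satisfy the same formulas of modal depth at most $e$.
\end{lem}
\begin{proof}
By induction on $e$.
Let $d(\Box\psi) \leq e$.
Every $i \geq e$ sees $0, \ldots, e-1$, and any other successor of $i$ agrees with $e-1$ on $\psi$.
So the truth value of $\Box\psi$ at $i$ does not depend on $i \geq e$.
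\end{proof}

The use of long finite chains in the next proof is in the spirit of Ghilardi and Zawadowski \cite{GZ95} and of Kowalski and Metcalfe \cite{KM18}.

\begin{thm}\label{NoUIP}
If $L \vdash q \land \Box q \to \Box\Box q$ and $L$ is valid in every $\mathcal{F}_k$, then $L$ does not have UIP.
In particular, $\Go$ has neither UIP nor ULIP.
\end{thm}
\begin{proof}
Let $\delta \equiv p \to \Diamond p$ and $\varphi \equiv p \land \delta \land \Box\delta$.
Since $L \vdash \delta \land \Box\delta \to \Box(\delta \land \Box\delta)$, we have $L \vdash \varphi \to \Diamond\varphi$.
Hence $L \vdash \varphi \to \Diamond^k\top$ for all $k$.
Suppose that $\theta$ is a uniform interpolant of $(\varphi, \{p\})$, and let $e = d(\theta)$.
Then $\theta$ has no variables and $L \vdash \theta \to \Diamond^{e+1}\top$.
If $p$ is made true only at the point $e+1$ of $\mathcal{F}_{e+1}$, then $\varphi$, and hence $\theta$, holds there.
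By Lemma \ref{Chain}, $\theta$ holds at $e$.
But $\Diamond^{e+1}\top$ is false at $e$, a contradiction.

It remains to check the hypotheses for $\Go$.
For the first we use the substitution of van Benthem and Blok \cite{vBB78}.
Let $\alpha \equiv q \land (\Box q \to \Box\Box q)$ and $\beta \equiv \Box(\alpha \to \Box\alpha) \to \alpha$.
From $\K \vdash q \land (\alpha \to \Box\alpha) \to \Box q$ we get $\K \vdash \Box q \land \Box(\alpha \to \Box\alpha) \to \Box\Box q$, and so $\K \vdash q \to \beta$.
Since $\Go \vdash \Box\beta \land \beta \to \alpha$, it follows that $\Go \vdash q \land \Box q \to \Box\Box q$.
For the second, suppose that $p$ is false at a point $j$ of $\mathcal{F}_k$, and let $i \leq j$ be the least point at which $p$ is false.
Then $\Box(p \to \Box p) \to p$ is false at $i$, so the antecedent of the axiom is false at $j$.
\end{proof}

According to \cite[Section 5]{Kur20}, UIP had been announced for $\Go$.
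Theorem \ref{NoUIP} shows that this cannot be correct for the logic and the notion of UIP defined there, which are the ones used here.

\section{Types and covers}\label{Sec:Cov}

From now on, $L$ is $\GL$ or $\Grz$.
An {\it $L$-model} is a finite transitive Kripke model $M = (W, R, \Vdash)$ which is irreflexive if $L = \GL$, and reflexive and antisymmetric if $L = \Grz$.
We write $x \prec y$ if $xRy$ and $x \neq y$, and $x \preceq y$ if $x \prec y$ or $x = y$.
Thus $R$ is $\prec$ for $\GL$ and $\preceq$ for $\Grz$.
The word ``maximal'' refers to $\prec$.

\begin{fact}[See \cite{Boo93,CZ97}]
$L \vdash \psi$ if and only if $\psi$ is true at all points of all $L$-models.
\end{fact}

In this section and the next, we fix a formula $\varphi$ and sets $P_0, Q_0 \subseteq v(\varphi)$, and we put $B = \{\psi : \Box\psi \in \Sub(\varphi)\}$.
For $D \subseteq B$, we abbreviate $D \setminus \{\psi\}$ to $D - \psi$.

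\begin{defn}
Let $t = (a, D)$ with $a \subseteq v(\varphi)$ and $D \subseteq B$.
For $\chi \in \Sub(\varphi)$, define $t \models \chi$ by the classical clauses for $\bot$ and $\to$ together with
\[
	t \models p \iff p \in a, \qquad t \models \Box\psi \iff \psi \notin D.
\]
Put $D(t) = D$, $F(t) = \{\psi \in B : t \not\models \psi\}$ and $E(t) = D(t) \cup F(t)$.
If $L = \GL$, every such pair is a {\it type}.
If $L = \Grz$, the types are the pairs with $F(t) \subseteq D(t)$.
We also put
\[
	\lambda_t \equiv \bigwedge_{p \in P_0 \cap a} p \land \bigwedge_{q \in Q_0 \setminus a} \neg q.
\]
\end{defn}

The letter $t$ always ranges over types.
A point $x$ of an $L$-model has the type
\[
	\tp(x) = (\{p \in v(\varphi) : x \Vdash p\}, \{\psi \in B : x \nVdash \Box\psi\}),
\]
and $x \Vdash \chi$ if and only if $\tp(x) \models \chi$, for $\chi \in \Sub(\varphi)$.
We write $D(x)$ and $E(x)$ for $D(\tp(x))$ and $E(\tp(x))$.
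In both logics, $E(x)$ is the set of all $\psi \in B$ which are false at some $y \succeq x$.
Hence
\begin{equation}\label{Pers}
	xRy \ \text{ implies } \ E(y) \subseteq D(x).
\end{equation}

Recall that a map $f$ from $(W^*, R^*)$ to $(W, R)$ is a {\it p-morphism} if $uR^*u'$ implies $f(u)Rf(u')$, and $f(u)Ry$ implies $y = f(u')$ for some $u'$ with $uR^*u'$.
If the valuation is pulled back along $f$, then $u$ and $f(u)$ satisfy the same formulas.
As in \cite{Shav93,Vis96,Kur20}, we shall expand a model of the interpolant to a model of $\varphi$.

\begin{defn}
Let $M = (W, R, \Vdash)$ be an $L$-model and $x \in W$.
A {\it cover of $x$} is a triple $(M^*, r, f)$ such that
\begin{enumerate}
	\item $M^* = (W^*, R^*, \Vdash^*)$ is an $L$-model and $r \preceq^* u$ for all $u \in W^*$;
	\item $f$ is a p-morphism from $(W^*, R^*)$ to $(W, R)$ with $f(r) = x$;
	\item $f(u) \Vdash \lambda_{\tp(u)}$ for all $u \in W^*$.
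\end{enumerate}
In this situation, we say that $\tp(r)$ is {\it realized at $x$}.
For $D \subseteq B$ and $\psi \in D$, we define three subsets of $W$:
\begin{itemize}
	\item $x \in U_D$ if some $t$ with $E(t) \subseteq D$ is realized at $x$;
	\item $x \in H_D$ if $y \in U_D$ for all $y \succ x$;
	\item $x \in V_{D,\psi}$ if some $t$ with $\psi \in E(t) \subseteq D$ is realized at some $y$ with $xRy$.
\end{itemize}
\end{defn}

These sets grow with $D$, and $H_D$ is upward closed.
The submodel generated by $x$, with the inclusion map, is a cover of $x$.
Hence $U_B = H_B = W$.

\begin{lem}\label{Glue}
Suppose $x \Vdash \lambda_t$, where $t = (a, D)$.
Let $(M_i, r_i, f_i)$ be finitely many covers of points $y_i$ with $xRy_i$, and suppose that every $y \succ x$ is among the $y_i$.
Form $M^*$ by putting a new point $r$ below the disjoint union of the $M_i$, where $r$ is reflexive exactly when $L = \Grz$, and the variables true at $r$ are those in $a$.
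Let $f$ extend the $f_i$ by $f(r) = x$.
Then $(M^*, r, f)$ is a cover of $x$.
\end{lem}
\begin{proof}
$M^*$ is an $L$-model and the old points keep their types, so only the conditions at $r$ need checking.
Condition 3 holds since $\lambda_t$ depends only on $a$.
For $u$ in $M_i$ we have $xRy_i \preceq f(u)$, so $xRf(u)$.
Each $y \succ x$ is $f(r_i)$ for some $i$.
Lastly, $rR^*r$ if and only if $xRx$.
\end{proof}

\begin{lem}\label{Real}
Let $C = D(t)$.
Suppose that $x \Vdash \lambda_t$, $x \in H_C$, and $x \in V_{C,\psi}$ for all $\psi \in C$.
Then $t$ is realized at $x$.
If $L = \Grz$, the last hypothesis is needed only for $\psi \in C \setminus F(t)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{Glue} to covers witnessing $y \in U_C$ for each $y \succ x$, together with covers witnessing the hypotheses $x \in V_{C,\psi}$.
All their roots satisfy $E(r_i) \subseteq C$.
We show by induction on $\chi \in \Sub(\varphi)$ that $r \Vdash^* \chi$ if and only if $t \models \chi$, which gives $\tp(r) = t$.
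Only the case $\chi \equiv \Box\psi$ is not immediate.
\begin{itemize}
	\item Case (a): $\psi \notin C$.
	Then $\psi \notin E(r_i)$, so $\psi$ is true throughout each $M_i$.
	If $L = \Grz$, then also $\psi \notin F(t)$, and $r \Vdash^* \psi$ by the induction hypothesis.
	Thus $r \Vdash^* \Box\psi$.
	\item Case (b): $\psi \in C$.
	If $L = \Grz$ and $\psi \in F(t)$, then $r \nVdash^* \psi$ by the induction hypothesis.
	Otherwise $\psi \in E(r_i)$ for some $i$, so $\psi$ is false somewhere in $M_i$.
	Either way, $r \nVdash^* \Box\psi$. \qedhere
\end{itemize}
\end{proof}

\section{Upper bounds for $\GL$ and $\Grz$}\label{Sec:Up}

We now describe the sets $V_{D,\psi}$ and $U_D$ by formulas $\omega(D,\psi)$ and $\varepsilon(D)$.
The description only has to be correct at points of $H_D$, and this is what saves modal depth.
When we search above such a point for a witness of $\psi$, either some successor already provides one, or the point lies in $H_{D-\psi}$.
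So no box has to be spent on passing from $H_D$ to $H_{D-\psi}$.

\begin{defn}\label{Form}
By recursion on $|D|$ for $D \subseteq B$, we define first $\omega(D,\psi)$ for $\psi \in D$, then $\tau(D,t)$ for $D(t) \subseteq D$, and then $\varepsilon(D)$.
In each clause, $C$ stands for $D(t)$.
\begin{enumerate}
	\item If $L = \GL$, then
	\[
		\omega(D,\psi) \equiv \Diamond \bigvee \{\tau(D-\psi, t) : \psi \in F(t) \setminus D(t),\ E(t) \subseteq D\}.
	\]
	If $L = \Grz$, then
	\[
		\omega(D,\psi) \equiv \Diamond \bigvee \{\kappa(D,\psi,t) : \psi \in F(t),\ E(t) \subseteq D\},
	\]
	where
	\begin{align*}
		\mu(\psi,t) &\equiv \lambda_t \land \bigwedge_{\chi \in C \setminus F(t)} \omega(C-\psi, \chi), \\
		\kappa(D,\psi,t) &\equiv \begin{cases} \mu(\psi,t) & \text{if } C = D, \\ \mu(\psi,t) \land \Box\bigl(\mu(\psi,t) \lor \varepsilon(C-\psi)\bigr) & \text{if } C \neq D. \end{cases}
	\end{align*}
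	\item $\displaystyle \tau(D,t) \equiv \begin{cases} \lambda_t \land \bigwedge_{\psi \in C} \omega(C,\psi) & \text{if } C = D, \\ \lambda_t \land \bigwedge_{\psi \in C} \omega(C,\psi) \land \Box\varepsilon(C) & \text{if } C \neq D. \end{cases}$
	\item $\varepsilon(D) \equiv \bigvee \{\tau(D,t) : E(t) \subseteq D\}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{Depth}
The formulas $\omega(D,\psi)$, $\tau(D,t)$ and $\varepsilon(D)$ have modal depth at most $|D|$.
Their positive variables lie in $P_0$ and their negative variables lie in $Q_0$.
\end{lem}
\begin{proof}
The second assertion holds because the formulas are built from the $\lambda_t$ by $\land$, $\lor$, $\Box$ and $\Diamond$.
We prove the first by induction on $|D|$.
For $\GL$, $d(\tau(D-\psi,t)) \leq |D|-1$.
For $\Grz$, we have $\psi \in C \subseteq D$, so $\mu(\psi,t)$ and $\varepsilon(C-\psi)$ have depth at most $|C|-1$.
Hence $d(\kappa(D,\psi,t)) \leq |D|-1$ in both cases of its definition.
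Thus $d(\omega(D,\psi)) \leq |D|$ for both logics.
The conjunct $\Box\varepsilon(C)$ of $\tau(D,t)$ is present only if $|C| < |D|$, and the bounds for $\tau(D,t)$ and $\varepsilon(D)$ follow.
\end{proof}

\begin{lem}\label{Sound}
Let $x$ be a point of an $L$-model and let $D(x) \subseteq D \subseteq B$.
\begin{enumerate}
	\item $x \Vdash \omega(D,\psi)$ for all $\psi \in D(x)$.
	\item $x \Vdash \tau(D, \tp(x))$.
	\item If $E(x) \subseteq D$, then $x \Vdash \varepsilon(D)$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove the three clauses for all $x$ by induction on $|D|$.

1. Let $z$ be maximal among the points with $xRz$ and $z \nVdash \psi$, and put $t = \tp(z)$ and $C = D(t)$.
Then $\psi \in F(t)$, and $E(t) \subseteq D$ by (\ref{Pers}).
Moreover, $\psi$ is true at every $y \succ z$.

If $L = \GL$, then $C \subseteq D - \psi$.
So $z \Vdash \tau(D-\psi, t)$ by the induction hypothesis, and $x \Vdash \omega(D,\psi)$.

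Let $L = \Grz$.
Every $y \succ z$ satisfies $E(y) \subseteq C - \psi$, and hence $y \Vdash \varepsilon(C-\psi)$ by the induction hypothesis.
Each $\chi \in C \setminus F(t)$ is false at some $y \succ z$.
Then $\chi \in D(y)$, so $y \Vdash \omega(C-\psi,\chi)$ by the induction hypothesis.
This formula begins with $\Diamond$, so it is also true at $z$.
Hence $z \Vdash \mu(\psi,t)$, and therefore $z \Vdash \Box(\mu(\psi,t) \lor \varepsilon(C-\psi))$.
Thus $z \Vdash \kappa(D,\psi,t)$ and $x \Vdash \omega(D,\psi)$.

2. Put $C = D(x)$.
Clearly $x \Vdash \lambda_{\tp(x)}$.
By Clause 1 for $C$, $x \Vdash \omega(C,\psi)$ for all $\psi \in C$.
If $C \neq D$, then $x \Vdash \Box\varepsilon(C)$ by (\ref{Pers}) and Clause 3 for $C$.

3. This is immediate from Clause 2.
\end{proof}

The converse direction is our main lemma.

\begin{lem}\label{ML}
Let $x$ be a point of an $L$-model and let $D \subseteq B$.
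\begin{enumerate}
	\item If $x \in H_D$, $\psi \in D$ and $x \Vdash \omega(D,\psi)$, then $x \in V_{D,\psi}$.
	\item If $x \in H_D$, $D(t) \subseteq D$ and $x \Vdash \tau(D,t)$, then $t$ is realized at $x$.
	\item If $x \in H_D$ and $x \Vdash \varepsilon(D)$, then $x \in U_D$.
	\item If $x \Vdash \Box\varepsilon(D)$, then $x \in H_D$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove the four clauses for all $x$ by induction on $|D|$.

1. Suppose $x \notin V_{D,\psi}$.
Then no $t$ with $\psi \in E(t) \subseteq D$ is realized at an $R$-successor of $x$.
So for $C \subseteq D$, every $R$-successor of $x$ in $U_C$ is in $U_{C-\psi}$.
By transitivity,
\begin{equation}\label{Drop}
	\text{if } xRy,\ C \subseteq D \text{ and } y \in H_C, \text{ then } y \in H_{C-\psi}.
\end{equation}

Let $L = \GL$.
There are $z \succ x$ and $t$ such that $\psi \in E(t) \subseteq D$, $D(t) \subseteq D - \psi$ and $z \Vdash \tau(D-\psi,t)$.
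Since $z \in H_D$, (\ref{Drop}) gives $z \in H_{D-\psi}$.
By Clause 2 for $D - \psi$, $t$ is realized at $z$.
This is a contradiction.

Let $L = \Grz$.
There are $z \succeq x$ and $t$ such that $\psi \in F(t)$, $C = D(t) = E(t) \subseteq D$ and $z \Vdash \kappa(D,\psi,t)$.

\medskip
{\bf Claim}. If $y \succeq z$ and $y \in H_C$, then $y \nVdash \mu(\psi,t)$.
\medskip

Indeed, $y \in H_{C-\psi}$ by (\ref{Drop}).
If $y \Vdash \mu(\psi,t)$, then $y \Vdash \lambda_t$, and Clause 1 for $C - \psi$ gives $y \in V_{C-\psi,\chi} \subseteq V_{C,\chi}$ for all $\chi \in C \setminus F(t)$.
Then $t$ is realized at $y$ by Lemma \ref{Real}, contrary to $x \notin V_{D,\psi}$.
This proves the claim.

Since $z \Vdash \mu(\psi,t)$, the claim gives $z \notin H_C$.
As $z \in H_D$, we have $C \neq D$, and hence $z \Vdash \Box(\mu(\psi,t) \lor \varepsilon(C-\psi))$.
Let $y \succ z$ be maximal with $y \notin U_C$.
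Then $y \in H_C$.
So $y \Vdash \varepsilon(C-\psi)$ by the claim, and $y \in H_{C-\psi}$ by (\ref{Drop}).
Clause 3 for $C-\psi$ yields $y \in U_{C-\psi} \subseteq U_C$, a contradiction.

2. Put $C = D(t)$.
We have $x \in H_C$: this is the hypothesis if $C = D$, and it follows from Clause 4 for $C$ otherwise.
By Clause 1 for $C$, $x \in V_{C,\psi}$ for all $\psi \in C$.
Now Lemma \ref{Real} applies.

3. This is immediate from Clause 2.

4. Otherwise, let $y \succ x$ be maximal with $y \notin U_D$.
Then $y \in H_D$ and $y \Vdash \varepsilon(D)$, contrary to Clause 3.
\end{proof}

\begin{thm}\label{Main}
Let $L$ be $\GL$ or $\Grz$.
For every formula $\varphi$ and all finite sets $P, Q$ of variables, $(\varphi, P, Q)$ has a uniform Lyndon interpolant $\theta$ in $L$ with
\[
	d(\theta) \leq n(\varphi) \quad \text{and} \quad s(\theta) \leq 2^{O(s(\varphi))}.
\]
Written out as a string, $\theta$ has length $2^{O(s(\varphi)^2)}$.
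\end{thm}
\begin{proof}
Take $P_0 = v^+(\varphi) \setminus P$ and $Q_0 = v^-(\varphi) \setminus Q$, and let
\[
	\theta \equiv \bigvee \{\tau(B,t) : t \models \varphi\}.
\]
Lemma \ref{Depth} gives the conditions on variables and $d(\theta) \leq |B| = n(\varphi)$.
Lemma \ref{Sound}.2 gives $L \vdash \varphi \to \theta$.

Suppose $L \vdash \varphi \to \xi$ and $v^+(\xi) \cap P = v^-(\xi) \cap Q = \emptyset$.
Let $x$ be a point of an $L$-model with $x \Vdash \theta$.
Since $x \in H_B$, Lemma \ref{ML}.2 gives a cover $(M^*, r, f)$ of $x$ with $r \Vdash^* \varphi$.
We define two more satisfaction relations on the frame of $M^*$; the second does the work of the table of valuations in \cite[Section 4]{Kur20}:
\begin{align*}
	u \Vdash^f p &\iff f(u) \Vdash p, \\
	u \Vdash' p &\iff (p \in v^+(\varphi) \text{ and } u \Vdash^* p) \text{ or } (p \notin Q \text{ and } u \Vdash^f p).
\end{align*}
By the definition of a cover, $u \Vdash^* p$ implies $u \Vdash^f p$ for $p \in P_0$, and the converse holds for $p \in Q_0$.
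Therefore:
\begin{itemize}
	\item $u \Vdash^* p$ implies $u \Vdash' p$ for $p \in v^+(\varphi)$, and the converse holds for $p \in v^-(\varphi)$;
	\item $u \Vdash' p$ implies $u \Vdash^f p$ for $p \notin P$, and the converse holds for $p \notin Q$.
\end{itemize}
By the first item and Fact \ref{Mon}.2, $r \Vdash' \varphi$, and hence $r \Vdash' \xi$.
By the second item, $r \Vdash^f \xi$, and so $x \Vdash \xi$.
Thus $L \vdash \theta \to \xi$.

Let $N = 2^{s(\varphi)}$.
There are at most $N$ types and at most $N$ subsets of $B$, so Definition \ref{Form} introduces $O(N^3)$ formulas.
Each of them, and $\theta$ itself, is obtained from variables and earlier formulas by $O(N)$ applications of connectives.
Hence $s(\theta) = O(N^4)$.
These definitions are nested $O(n(\varphi)+1)$ deep, and each level multiplies the length by $O(N)$.
This gives the last assertion.
\end{proof}

The proof also shows that $\theta$, represented as a directed acyclic graph, can be computed in time $2^{O(s(\varphi))}$ from $\varphi$, $P \cap v(\varphi)$ and $Q \cap v(\varphi)$.

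\section{Lower bounds for $\GL$ and $\Grz$}\label{Sec:Low}

A uniform Lyndon interpolant of $(\varphi, P, P)$ is a uniform interpolant of $(\varphi, P)$.
So it is enough to give lower bounds for uniform interpolants.
The depth bound of Theorem \ref{Main} turns out to be attained even by formulas of depth two.

\begin{thm}\label{LowD}
Let $L$ be $\GL$ or $\Grz$, and let $n \geq 1$.
There are $\varphi$ and $P$ with $n(\varphi) = n$ and $d(\varphi) \leq 2$ such that every uniform interpolant of $(\varphi, P)$ in $L$ has modal depth at least $n$.
\end{thm}
\begin{proof}
We first find a formula $\Box\delta$ with $n(\Box\delta) = n$ which is not $L$-equivalent to any formula of depth less than $n$.

For $\GL$, take $\Box^n\bot$.
The points $0, \ldots, n$ of $\mathcal{F}_{n+1}$ form a generated $\GL$-model, in which $\Box^n\bot$ is true at $n-1$ and false at $n$.
Now apply Lemma \ref{Chain}.

For $\Grz$, consider the model on $\{0, \ldots, n+1\}$ in which $i$ sees $j$ if and only if $i \geq j$, the variable $p$ is true exactly at the even points, and the other variables are false.
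Points $i, j \geq e$ of equal parity agree on all formulas of depth at most $e$.
This follows by induction on $e$: each $i \geq e \geq 1$ sees $0, \ldots, e$, and any other successor of $i$ agrees with $e-1$ or $e$ up to depth $e-1$.
Let $\gamma_0 \equiv \neg p$.
Let $\gamma_{k+1}$ be $p \land \Diamond\gamma_k$ for even $k$, and $\neg p \land \Diamond\gamma_k$ for odd $k$.
Then $\gamma_k$ is true at $i$ if and only if $i - k$ is positive and odd.
So $\Box\neg\gamma_{n-1}$ is true at $n-1$ and false at $n+1$, as required.

Now take a fresh variable $r_\psi$ for each $\Box\psi \in \Sub(\delta)$, and let $P$ be the set of these variables.
For $\chi \in \Sub(\delta)$, obtain $\chi^\flat$ by replacing each outermost boxed subformula $\Box\psi$ by $r_\psi$.
Let
\[
	\varphi \equiv \Box\Bigl(\delta^\flat \land \bigwedge_{\Box\psi \in \Sub(\delta)} (r_\psi \leftrightarrow \Box\psi^\flat)\Bigr).
\]
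Then $n(\varphi) = n$ and $d(\varphi) \leq 2$.
If $x \Vdash \varphi$, then by transitivity and induction on $\chi \in \Sub(\delta)$, the formulas $\chi$ and $\chi^\flat$ agree at all successors of $x$.
So $L \vdash \varphi \to \Box\delta$.
Substituting $\Box\psi$ for each $r_\psi$ turns $\varphi$ into a formula equivalent to $\Box\delta$.
Hence every uniform interpolant of $(\varphi, P)$ is equivalent to $\Box\delta$.
\end{proof}

The exponential lower bound on size is due to ten Cate, Kuijer and Wolter \cite{CKW26}, who state it for formulas of polynomial size.
To match Theorem \ref{Main} we need formulas of linear size, so we include a proof.

\begin{prop}\label{LowS}
There are formulas $\varphi_k$ of size $O(k)$ such that every uniform interpolant $\theta$ of $(\varphi_k, \{r\})$ in $\GL$ or $\Grz$ satisfies $s(\theta) \geq 2^k$.
\end{prop}
\begin{proof}
Let
\[
	\varphi_k \equiv \Diamond(r \land p_0 \land q) \land \Diamond(r \land p_0 \land \neg q) \land \bigwedge_{i=1}^k \bigl(\Box(r \to p_i) \lor \Box(r \to \neg p_i)\bigr).
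\]
Let $a$ range over the $2^k$ conjunctions $\pm p_1 \land \cdots \land \pm p_k$.
Then $\varphi_k$, and hence $\theta$, implies $\bigvee_a (\Diamond(p_0 \land q \land a) \land \Diamond(p_0 \land \neg q \land a))$.
For a set $Y$ of conjunctions of the form $\pm q \land a$, let $M_Y$ consist of a root, at which all variables are false, and one maximal point for each member of $Y$, at which just $p_0$ and the unnegated variables of that member are true.
Then $\theta$ holds at the root if and only if $Y$ contains both $q \land a$ and $\neg q \land a$ for some $a$.
For the ``if'' part, note that making $r$ true at just these two points makes $\varphi_k$ true at the root.

Let $G(Y)$ be the set of all $\psi$ with $\Box\psi \in \Sub(\theta)$ which are false at some point of $M_Y$ other than the root.
Then $G(Y \cup Y') = G(Y) \cup G(Y')$, and by induction on subformulas, $G(Y)$ determines the truth value of $\theta$ at the root.
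There are $2^{2^k}$ sets $Y$ which contain exactly one of $q \land a$ and $\neg q \land a$ for each $a$.
If $Y \neq Y'$ are two of them, then $\theta$ is false at the root of $M_Y$ and true at the root of $M_{Y \cup Y'}$, so $G(Y) \neq G(Y')$.
Thus $2^{n(\theta)} \geq 2^{2^k}$.
\end{proof}

\section{Optimal bounds on depth for $\Int$}\label{Sec:Int}

Intuitionistic formulas are built from variables, $\bot$ and $\top$ by $\land$, $\lor$ and $\to$.
Let $m(\alpha)$ be the number of subformulas of $\alpha$ which are implications, and let the {\it implication depth} be the maximal nesting of $\to$.
A {\it post-interpolant} of $(\alpha, P)$ is a uniform interpolant in the sense of Section \ref{Sec:IP}, with $\Int$ in place of $L$.
A {\it pre-interpolant} is defined in the same way with all the implications reversed.
For $\nu = m(\alpha) + |v(\alpha)|$, Visser \cite{Vis96} bounded their implication depths by $2\nu+2$ and $2\nu+1$, respectively.

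An {\it intuitionistic model} is a $\Grz$-model in which each variable is true on an upward closed set.
$\Int$ is sound and complete for these models \cite{CZ97}.

\begin{thm}\label{IntUp}
For every intuitionistic formula $\alpha$ and $P \subseteq v(\alpha)$, the pair $(\alpha, P)$ has a post-interpolant and a pre-interpolant in $\Int$ of implication depth at most $m(\alpha) + |P|$ and of size $2^{O(s(\alpha))}$.
\end{thm}
\begin{proof}
Let $S = v(\alpha) \setminus P$.
Obtain the modal formula $\varphi$ from $\alpha$ by prefixing $\Box$ to every implication and to every variable in $P$.
Then $\alpha$ and $\varphi$ agree in intuitionistic models.
We use Sections \ref{Sec:Cov} and \ref{Sec:Up} with $L = \Grz$ and $P_0 = Q_0 = S$.
Thus $|B| \leq m(\alpha) + |P|$, and for a cover $(M^*, r, f)$, the points $u$ and $f(u)$ agree on all formulas over $S$.
Put
\[
	\theta^\exists \equiv \bigvee_{(a,D) \models \varphi} \Bigl(\bigwedge (S \cap a) \land \Box\varepsilon(D)\Bigr), \qquad
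	\theta^\forall \equiv \bigwedge_{(a,D) \not\models \varphi} \Bigl(\bigvee (S \setminus a) \lor \bigvee_{\psi \in D} \neg\omega(B,\psi)\Bigr),
\]
where $(a,D)$ ranges over types and $\Box\varepsilon(D)$ is omitted when $D = B$.
By Lemma \ref{Sound} and (\ref{Pers}), $\Grz$ proves $\varphi \to \theta^\exists$ and $\theta^\forall \to \varphi$.

\medskip
{\bf Claim 1}. If $x \Vdash \theta^\exists$, then $\varphi$ is true at the root of some cover of $x$. If $x \nVdash \theta^\forall$, then $\varphi$ is false at the root of some cover of $x$.
\medskip

The formula $\varphi$ is built by $\land$ and $\lor$ from constants, variables in $S$ and boxed formulas.
So $(a,D) \models \varphi$ implies $(a',D') \models \varphi$ whenever $S \cap a \subseteq a'$ and $D' \subseteq D$.
If $x$ satisfies the disjunct of $\theta^\exists$ for $(a,D)$, then $x \in U_D$, by reflexivity and Lemma \ref{ML}.3 and \ref{ML}.4, or because $D = B$.
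Hence such a type $(a',D')$ is realized at $x$.
If $x$ refutes the conjunct of $\theta^\forall$ for $(a,D)$, then $x \in V_{B,\psi}$ for all $\psi \in D$ by Lemma \ref{ML}.1.
Apply Lemma \ref{Glue}, with $t = \tp(x)$, to covers witnessing this and to arbitrary covers of the points $y \succ x$.
The new root has a type $(a',D')$ with $S \cap a' \subseteq a$ and $D \subseteq D'$, so $\varphi$ is false there.
This proves Claim 1.

\medskip
{\bf Claim 2}. In intuitionistic models, $\theta^\exists$ and $\theta^\forall$ are equivalent to intuitionistic formulas over $S$ of implication depth at most $|B|$ and of size $2^{O(s(\alpha))}$.
\medskip

By Lemma \ref{Sound}.3 applied in a cover, $x \in U_C$ implies $x \Vdash \Box\varepsilon(C)$.
The converse holds by Lemma \ref{ML}.
Since $U_C$ grows with $C$, it follows that $\varepsilon(D)$ is equivalent in $\Grz$ to
\begin{equation}\label{Short}
	\bigvee \{\tau(D,t) : D(t) = D\} \lor \bigvee_{\psi \in D} \Box\varepsilon(D-\psi).
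\end{equation}
Indeed, each $\tau(D,t)$ with $D(t) \neq D$ implies $\Box\varepsilon(D(t))$ and hence some $\Box\varepsilon(D-\psi)$, which in turn implies $\Box\varepsilon(D)$ and $\varepsilon(D)$.

Call the formulas $\neg\omega(D,\psi)$, $\Box\varepsilon(D)$ and $\Box(\mu(\psi,t) \lor \varepsilon(D(t)-\psi))$ {\it basic}, and give them the ranks $|D|$, $|D|+1$ and $|D(t)|$, respectively.
There are $2^{O(s(\alpha))}$ basic formulas.
Use (\ref{Short}) and the equivalence of $\neg\omega(D,\psi)$ with $\bigwedge_t \Box\neg\kappa(D,\psi,t)$.
Then each basic formula is equivalent to a conjunction of $2^{O(s(\alpha))}$ formulas $\Box\beta$, where each $\beta$ is a Boolean combination of only $O(s(\alpha))$ distinct variables in $S$ and basic formulas of smaller rank.
Write $\beta$ as a conjunction of $2^{O(s(\alpha))}$ clauses $\bigwedge \Gamma \to \bigvee \Delta$ over these.
If the members of $\Gamma$ and $\Delta$ have been translated, then $\Box(\bigwedge \Gamma \to \bigvee \Delta)$ is expressed by one intuitionistic implication.
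By induction, each basic formula has a translation whose implication depth is at most its rank, and all these translations together have $2^{O(s(\alpha))}$ subformulas.
As $\theta^\exists$ and $\theta^\forall$ are built by $\land$ and $\lor$ from variables in $S$ and basic formulas of rank at most $|B|$, Claim 2 follows.

\medskip
Let $(M^*, r, f)$ be a cover of a point $x$ of an intuitionistic model.
Make $p \in P$ true at $u$ if and only if $u \Vdash^* \Box p$, and pull back the other variables along $f$.
In the resulting intuitionistic model, $\alpha$ holds at $r$ if and only if $r \Vdash^* \varphi$, and $r$ agrees with $x$ on every formula $\xi$ with $v(\xi) \cap P = \emptyset$.
So by Claim 1, if $\Int \vdash \alpha \to \xi$, then $x \Vdash \theta^\exists$ implies $x \Vdash \xi$.
Likewise, if $\Int \vdash \xi \to \alpha$, then $x \Vdash \xi$ implies $x \Vdash \theta^\forall$.
Thus the formulas of Claim 2 are the required interpolants.
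\end{proof}

\begin{cor}
If $\nu = m(\alpha) + |v(\alpha)| \geq 2$, then $(\alpha, P)$ has a post-interpolant and a pre-interpolant in $\Int$ of implication depth at most $\nu - 1$.
This is optimal for every $\nu \geq 2$.
\end{cor}
\begin{proof}
We may assume $P \subseteq v(\alpha)$.
If $P = v(\alpha)$, the interpolants have no variables and are equivalent to $\top$ or $\bot$.
Otherwise $m(\alpha) + |P| \leq \nu - 1$.

For optimality, take $P = \emptyset$ and the Rieger--Nishimura formulas
\[
	\rho_0 \equiv p \to \bot, \quad \rho_1 \equiv \rho_0 \to \bot, \quad \rho_2 \equiv \rho_1 \to p, \quad \rho_{k+3} \equiv \rho_{k+2} \to \rho_{k+1} \lor \rho_k.
\]
For $\rho_k$ we have $\nu = k+2$.
Consider the model on the natural numbers in which $i$ sees $j$ if and only if $j = i$ or $j \leq i-2$, the variable $p$ is true only at $0$, and the other variables are false.
By induction on $k$, $\rho_k$ is false exactly at the points which see $k$.
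Each $i > e$ sees $0, \ldots, e-1$ and at least one point $\geq e$.
So by induction on $e$, all points $i > e$ agree on the formulas of implication depth at most $e$.
Since $\rho_k$ is true at $k+1$ and false at $k+2$, every formula equivalent to it has implication depth at least $k+1 = \nu - 1$.
\end{proof}

Our bounds on size count distinct subformulas.
For the length of interpolants as strings, Theorem \ref{Main} and Proposition \ref{LowS} leave a gap between $2^{\Omega(s(\varphi))}$ and $2^{O(s(\varphi)^2)}$.

\begin{prob}
Do $\GL$ and $\Grz$ have uniform Lyndon interpolants of length $2^{O(s(\varphi))}$?
\end{prob}

\end{document}
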